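\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Area and escaping Fatou components]{Area and the boundaries of
escaping Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{30D05, 37F10, 30C85.}

\begin{abstract}
Let $U$ be an escaping wandering domain of a transcendental entire
function. Rippon and Stallard proved that almost every point of
$\partial U$, with respect to harmonic measure, escapes. We give a short,
self-contained proof of this theorem by adding up the areas of the images
of $U$. We also give a short proof of their converse theorem. The area
argument shows in addition that, for any wandering domain of an entire or
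meromorphic function, the spherical distances between an interior orbit and
almost any boundary orbit are square summable.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$, $n\ge 0$.
The largest open set in which these iterates form a normal family is the
{\it Fatou set} $F(f)$, and $J(f)=\C\setminus F(f)$ is the {\it Julia set};
see~\cite{wB93} for background. Given a {\it Fatou component} $U$, that is,
a component of $F(f)$, we write $U_n$ for the Fatou component containing
$f^n(U)$. We call $U$ a {\it wandering domain} when $U_0,U_1,U_2,\ldots$ are
pairwise disjoint, and we call it {\it escaping} when it lies in the
{\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\},
\]
whose general study began with Eremenko~\cite{Ere89}.

Our aim is to give a simpler proof of the following theorem of Rippon and
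Stallard \cite[Theorem~1.1]{RS11}, which is the main step in their proof
that $I(f)\cup\{\infty\}$ is connected.

\begin{theorem}\label{Thm1.1}
Suppose that $U$ is an escaping wandering domain of a transcendental entire
function $f$. Then $\partial U\setminus I(f)$ has harmonic measure zero
relative to $U$. In particular, $\partial U\cap I(f)\ne\emptyset$.
\end{theorem}

The proof in \cite{RS11} first reduces to simply connected domains, using
the theorem from \cite{RS05} that the closure of a multiply connected Fatou
component escapes. For each $R>0$, it then estimates the harmonic measure of
$\{\zeta\in\partial U:|f^n(\zeta)|\le R\}$ in three steps: a form of
L\"owner's lemma transfers the problem to $U_n$, Carleman's principle
(justified by regularity for the Dirichlet problem) transfers it to a disc,
and Harnack's inequality moves the base point to the centre. The
Borel--Cantelli lemma finishes the argument.

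The later proofs known to us rest on the same estimates. Osborne and
Sixsmith~\cite{OS16} put them in the form of a general lemma, and
Mart\'i-Pete, Rempe and Waterman \cite[Theorem~1.11]{MRW} deduced from that
lemma that almost every boundary orbit of a wandering domain is asymptotic,
in the spherical metric, to the interior orbits. Related results for
sequences of maps between simply connected domains, under hypotheses on how
fast orbits approach the boundary, are given in~\cite{BEFRS}.

Our proof uses none of the steps just listed, and it does not depend on the
connectivity of $U$. We arrange that the functions $1/f^n$ map $U$ into
disjoint subsets of the unit disc. The variance of $1/f^n$ with respect to
harmonic measure is at most a constant times the area of its image, so the
variances have a finite sum, and the theorem follows. The bound for the
variance is classical: apart from the constant, it is the inequality of
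Alexander, Taylor and Ullman~\cite{ATU}. We do not assume it, since the form
that we need can be proved in a few lines of calculus. As far as we know,
its application to wandering domains is new.

Rippon and Stallard also proved a converse \cite[Theorem~1.2]{RS11}. It
involves the {\it fast escaping set} of Bergweiler and
Hinkkanen~\cite{BH99},
\[
A(f)=\bigcup_{L\in\N}\{z:|f^{n+L}(z)|\ge M^n(R)\text{ for all }n\in\N\},
\]
where $M^n$ is the $n$th iterate of $M(r)=\max_{|z|=r}|f(z)|$, and $R>0$ is
fixed so that $M(r)>r$ whenever $r\ge R$.

\begin{theorem}\label{Thm1.2}
Suppose that $U$ is a Fatou component of a transcendental entire
function $f$, and that $E\subset\partial U$ is a Borel set of positive
harmonic measure relative to $U$.
\begin{itemize}
\item[(a)] If $E\subset I(f)$, then $U\subset I(f)$.
\item[(b)] If $E\subset A(f)$, then $U\subset A(f)$.
\end{itemize}
\end{theorem}

Section~2 contains the whole proof of Theorem~\ref{Thm1.1}. In Section~3 we
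obtain both parts of Theorem~\ref{Thm1.2} from a single inequality. In
Section~4 we show that the argument of Section~2 also sharpens the theorem
of Mart\'i-Pete, Rempe and Waterman, and extends it to all wandering domains
of meromorphic functions.

\section{Proof of Theorem~\ref{Thm1.1}}

We begin with the definition of harmonic measure; see
\cite[Section~4.3]{tR95}. Let $G\subset\C$ be a domain whose complement
contains a non-degenerate continuum, and let $z\in G$. The {\it harmonic
measure} $\omega_z=\omega(z,\,\cdot\,,G)$ is the probability measure which,
when integrated against bounded Borel boundary data, gives the value at $z$
of the Perron solution of the Dirichlet problem. Its null sets do not depend
on $z$. It gives no mass to any single point, in particular to $\infty$, so
we take boundaries and closures in $\C$.

If $u:\overline G\to[0,\infty)$ is continuous, $h$ is harmonic in $G$, and
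$u\le h$ in $G$, then
\begin{equation}\label{major}
\int_{\partial G}u\,d\omega_z\le h(z),\quad\text{for } z\in G.
\end{equation}
Indeed, $h$ is an upper function in Perron's method for the boundary data
$\min\{u,k\}$, taken to be $0$ at $\infty$, and we can let $k\to\infty$.

The following lemma supplies the harmonic functions to be used in
(\ref{major}). We write $\D$ for the open unit disc and $m$ for area
measure.

\begin{lemma}\label{lem2.1}
Let $V\subset\D$ be an open set of area $\pi\rho^2$, where $\rho>0$, and let
$a\in V$. Then there is a harmonic function $h$ in $V$ such that
\[
h(a)=4\rho^2\quad\text{and}\quad |w-a|^2\le h(w),\quad\text{for } w\in V.
\]
\end{lemma}

\begin{proof}
By the geometric series, the mean of $1/(w-\xi)$ over the circle $|\xi|=r$
is $1/w$ if $r<|w|$, and $0$ if $r>|w|$. Hence
\[
\frac1\pi\int_{\D}\frac{dm(\xi)}{w-\xi}=\overline w,
\quad\text{for } w\in\D.
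\]
Removing $V$ from the region of integration gives a function
\[
\phi(w)=\frac1\pi\int_{\D\setminus V}\frac{dm(\xi)}{w-\xi},
\]
which is analytic in $V$ and satisfies
\[
|\overline w-\phi(w)|\le\frac1\pi\int_V\frac{dm(\xi)}{|w-\xi|}
\le\frac1\pi\int_{|\xi-w|<\rho}\frac{dm(\xi)}{|w-\xi|}=2\rho,
\quad\text{for } w\in V.
\]
The second inequality holds because the disc has the same area as $V$, and
the integrand is larger inside the disc than outside it. Now write
$\overline w-\phi(w)=\overline{(w-a)}-(\phi(w)-\overline a)$, expand the
square of the modulus, and discard the term $|\phi(w)-\overline a|^2$. This
gives
\[
|w-a|^2\le 4\rho^2+2\re\bigl((w-a)(\phi(w)-\overline a)\bigr),
\]
and we take $h(w)$ to be the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
After an affine conjugation, we have $\overline\D\subset U$. Since $U$ is
wandering, the open sets
\[
V_n=\{1/z:z\in U_n\},\quad n\ge1,
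\]
lie in $\D$ and are pairwise disjoint. So their areas $\pi\rho_n^2$ satisfy
$\sum_{n\ge1}\rho_n^2\le1$. The function $g_n=1/f^n$ maps $U$ analytically
into $V_n$, and it is continuous on $\overline U$ because $|f^n|\ge1$ there.

Fix $z_0\in U$, and let $h_n$ be given by Lemma~\ref{lem2.1} with $V=V_n$
and $a=g_n(z_0)$. Then $h_n\circ g_n$ is a harmonic majorant of
$|g_n-g_n(z_0)|^2$ in $U$, with value $4\rho_n^2$ at $z_0$. Applying
(\ref{major}) and summing over $n$, we obtain
\begin{equation}\label{sum}
\int_{\partial U}\sum_{n\ge1}|g_n(\zeta)-g_n(z_0)|^2\,d\omega_{z_0}(\zeta)
\le 4\sum_{n\ge1}\rho_n^2\le4.
\end{equation}
Thus, for almost every $\zeta\in\partial U$, the series on the left
converges and so its terms tend to $0$. Since $z_0\in I(f)$, we have
$g_n(z_0)\to0$. Hence $g_n(\zeta)\to0$, that is, $\zeta\in I(f)$, for almost
every $\zeta\in\partial U$. Such points exist because
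$\omega_{z_0}(\partial U)=1$.
\end{proof}

{\it Remarks}

1. The inequality of Alexander, Taylor and Ullman~\cite{ATU} states that if
$g(z)=\sum_{k\ge0}c_kz^k$ is analytic in $\D$, then
$\sum_{k\ge1}|c_k|^2\le m(g(\D))/\pi$; see also~\cite{sK84}.
Lemma~\ref{lem2.1} is a version of it in terms of harmonic majorants, with a
factor $4$ lost. The area is counted {\it without} multiplicity, which is
why we need no information about the valence of $f^n$ in $U$.

2. The approximation of $\overline w$ by $\phi$ is the device behind the
Hartogs--Rosenthal theorem, and its use to bound an $L^2$ norm by an area is
due to Alexander~\cite{hA73}; see also~\cite{AS85}. The idea of turning the
disjointness of the $U_n$ into a convergent series comes from \cite{RS11},
where the terms are lengths of subsets of a circle. Areas of disjoint
domains are also familiar from one of the standard proofs that limit
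functions in a wandering domain are constant.

\section{Proof of Theorem~\ref{Thm1.2}}

Here we quote two standard results. The first, due to Baker~\cite{inB75}, is
that the Julia set of a transcendental entire function contains a
non-degenerate continuum. The second is a case of Frostman's theorem
\cite[Theorem~3.3.4]{tR95}: every non-degenerate continuum $K\subset\C$
carries a probability measure $\mu$ whose potential
\[
p(w)=\int_K\log|w-\xi|\,d\mu(\xi)
\]
is bounded below in $\C$.

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
Take $K$ and $p$ as above, with $K\subset J(f)$. The function $p$ is
harmonic off $K$ and bounded on bounded sets, and $p(w)-\log|w|\to0$ as
$w\to\infty$. So there is a constant $C$ such that
\[
\bigl|\,p(w)-\log^+|w|\,\bigr|\le C,\quad\text{for } w\in\C.
\]
As $f^n(U)$ does not meet $K$, the function $p\circ f^n+C$ is a harmonic
majorant of $\log^+|f^n|$ in $U$. Fix any $z\in U$. By (\ref{major}),
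\begin{equation}\label{log}
\int_E\log^+|f^n|\,d\omega_z\le\log^+|f^n(z)|+2C,\quad\text{for } n\in\N.
\end{equation}

{\it Part~(a).}\quad If $E\subset I(f)$, then the integral in (\ref{log})
tends to $\infty$ with $n$, by Fatou's lemma. Hence $z\in I(f)$.

{\it Part~(b).}\quad Put $R_n=M^n(R)$, so that $R_n$ increases to $\infty$.
If $E\subset A(f)$ then, for some $L\in\N$, the set of $\zeta\in E$
satisfying $|f^{n+L}(\zeta)|\ge R_n$ for all $n\in\N$ has $\omega_z$-measure
$c>0$. Since $f$ is transcendental, $\log R_{n+1}/\log R_n\to\infty$. So, by
(\ref{log}), there exists $N\in\N$ such that
\[
\log^+|f^{n+1+L}(z)|\ge c\log R_{n+1}-2C\ge\log R_n>0,
\quad\text{for } n\ge N.
\]
Therefore $|f^{n+N+1+L}(z)|\ge R_{n+N}\ge R_n$ for all $n\in\N$, and so
$z\in A(f)$.
\end{proof}

{\it Remarks}

1. The derivation of (\ref{log}) is the classical argument that a function
omitting a set of positive capacity has bounded characteristic. The use of
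$\log R_{n+1}/\log R_n\to\infty$ in part~(b) follows \cite{RS11}.

2. The proof in \cite{RS11} treats connected and disconnected Fatou sets
separately. In the second case it invokes Baker's assertion that there is at
most one completely invariant Fatou component, whose proof was later found
by Duval to be flawed; see~\cite{RGS19}. That assertion is not needed above.

\section{A consequence of the proof of Theorem~\ref{Thm1.1}}

We did not use the hypothesis $U\subset I(f)$ until after (\ref{sum}), so
that estimate holds for every wandering domain. We now state what it gives
in terms of the chordal distance
\[
\chi(z,w)=\frac{2|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}}.
\]
We also allow $f$ to have poles, in which case $F(f)$ is the largest open
set where all the iterates are defined and form a normal family.

\begin{theorem}\label{Thm4.1}
Suppose that $U$ is a wandering domain of a transcendental entire or
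meromorphic function $f$, and let $z_0\in U$. Then, for almost every
$\zeta\in\partial U$ with respect to harmonic measure, all the iterates
$f^n(\zeta)$ are defined and
\[
\sum_{n\ge1}\chi\bigl(f^n(\zeta),f^n(z_0)\bigr)^2<\infty.
\]
\end{theorem}

\begin{proof}
An affine map changes chordal distances by at most a bounded factor, so we
may again assume that $\overline\D\subset U$, and define $g_n$ and $h_n$ as
in Section~2. The set $P$ of points of $\partial U$ whose orbits contain a
pole is countable, and so has harmonic measure zero. Each $g_n$ is
continuous on $\overline U\setminus P$. Hence the non-negative harmonic
function $h_n\circ g_n$ is an upper function for the boundary data equal to
$|g_n-g_n(z_0)|^2$ on $\partial U\setminus P$ and to $0$ on
$P\cup\{\infty\}$. Thus (\ref{sum}) holds as before, and the result follows
because $\chi(z,w)\le2|1/z-1/w|$ for $z,w\in\C\setminus\{0\}$.
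\end{proof}

{\it Remark}\quad In \cite{MRW}, a point $\zeta\in\partial U$ is called
{\it maverick} if $\chi(f^n(\zeta),f^n(z_0))$ does not tend to $0$. It is
shown there, for entire $f$, that such points can exist but form a set of
harmonic measure zero. The authors note that their proof applies to
meromorphic functions when all the $U_n$ are simply connected, and they
leave the general case open. Theorem~\ref{Thm4.1} covers that case.

\end{document}
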